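\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Powers of radical ideals with $2$-linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a radical ideal generated by quadrics in a polynomial ring over a perfect field. We prove that if $I$ has a linear resolution, then so does $I^s$ for every $s\geq 1$. This extends the theorem of Herzog, Hibi and Zheng from edge ideals to all reduced projective schemes. The resolution stays linear when $I^s$ is multiplied by ideals of linear forms containing $I$. As a consequence, the Rees algebra of $I$ is normal.
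\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Bbbk[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field, with graded maximal ideal $\mm$. The \emph{regularity} $\reg(I)$ of a graded ideal $I$ is the largest value of $j-i$ for which the graded Betti number $b_{i,j}(I)$ is nonzero. An ideal generated in degree $d$ has a \emph{linear resolution} if its regularity is $d$, and it has \emph{linear powers} if each of its powers has a linear resolution.

The function $\reg(I^s)$ is eventually linear in $s$ \cite{CHT,Kod}, but the resolution of $I$ usually says little about its values. In particular, a linear resolution does not force linear powers. Sturmfels \cite{Stu} found a counterexample which is radical and generated by cubics. Conca \cite{Con} found one which is generated by quadrics and is not radical.

The best known positive result concerns edge ideals, that is, radical monomial ideals generated by quadrics. Fr\"oberg \cite{Fro} proved that the edge ideal $I(G)$ of a graph has a linear resolution exactly when the complement of $G$ is chordal. Herzog, Hibi and Zheng \cite{HHZ} proved that $I(G)$ then has linear powers. Much subsequent work kept the graph and weakened the hypothesis. For example, Erey \cite{Ere} showed that $I(G)^s$ has a linear resolution for $s\geq 2$ if $G$ is $(C_4,2K_2)$-free. The question of Nevo and Peeva \cite{NP} on large powers of edge ideals of gap-free graphs was recently settled by Dupont Garc\'ia \cite{Dup} and H\`a \cite{Ha}.

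Fr\"oberg's theorem has a geometric form in which no graph appears. Eisenbud, Green, Hulek and Popescu \cite{EGHP} proved that an algebraic set has regularity at most two if and only if it is obtained by gluing varieties of minimal degree along linear subspaces in a tree-like fashion. Such sets are called \emph{small}. It is natural to ask whether the theorem of Herzog, Hibi and Zheng holds for all of them. Besides unions of coordinate subspaces, the main case known to us is that of a single rational normal scroll, due to Bruns, Conca and Varbaro \cite{BCV}. The proofs in these two cases use the toric and the determinantal structure of the ideal. A general small set has neither: its components can be glued along arbitrary configurations of subspaces.

We answer the question affirmatively. In Section~\ref{sec:powers} we prove that
\[
\reg\big(I(L_1)\cdots I(L_k)\,I(X)^s\big)\leq k+2s
\]
whenever $X$ is small and $L_1,\dots,L_k$ are linear subspaces of $X$. Hence, over a perfect field, a radical ideal generated by quadrics has linear powers if and only if it has a linear resolution. The examples of Sturmfels and Conca show that neither hypothesis on the ideal can be dropped. We also deduce that all the products above are integrally closed. The non-squarefree case of \cite{HHZ} is not covered by our result.

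For $s=0$ the inequality is a theorem of Conca and Herzog \cite{CH}. From their proof, and from the approximation method of Derksen and Sidman \cite{DS}, we take the idea of cutting with a general hyperplane and finding enough linear forms that multiply the saturation of an ideal into the ideal. In our setting this argument either succeeds or produces a nonlinear component that can be moved while all the others stay fixed. We break such a component into its tangent space at a general point and its projection from that point. Degenerations do not usually commute with taking powers, so the main work is to show that this one does. Its local part is carried out in Section~\ref{sec:deg}.

\section{Degenerations of Small Algebraic Sets}\label{sec:deg}

\subsection{Background on Small Algebraic Sets}
Unless stated otherwise, $\Bbbk$ is algebraically closed, of any characteristic. We work with affine cones. Thus an \emph{algebraic set} is a nonempty closed subset $X\subseteq\Bbbk^n$ which is stable under scalar multiplication. We write $I(X)$ for its radical ideal and $\spn X$ for its linear span. Tangent spaces $T_xX$ are regarded as linear subspaces of $\Bbbk^n$. We call $X$ \emph{small} if $\reg(I(X))\leq 2$. We allow $I(X)$ to contain linear forms or to be zero.

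\begin{theorem}\cite{EG,EH}\label{thm:minimal}
An irreducible algebraic set $Y$ is small if and only if it has minimal degree in $\spn Y$. If such a $Y$ is not linear, then its singular locus is a linear subspace $V$, called its \emph{vertex}. Moreover $Y+V=Y$, and $Y/V$ is the affine cone over a smooth quadric, the Veronese surface or a smooth rational normal scroll.
\end{theorem}

We call $Y$ a \emph{Segre cone} if $\spn Y/V$ can be identified with the space of $2\times m$ matrices, $m\geq3$, so that $Y/V$ consists of the matrices of rank at most one.

\begin{theorem}\cite[Theorem~0.4]{EGHP}\label{thm:eghp}
An algebraic set is small if and only if it is a union of irreducible small sets $Y_1,\dots,Y_r$ such that
\[
(Y_1\cup\dots\cup Y_{i-1})\cap Y_i=\spn{Y_1\cup\dots\cup Y_{i-1}}\cap\spn{Y_i}\quad\text{for } i=2,\dots,r.
\]
\end{theorem}

\begin{definition}
A \emph{tree decomposition} of $X$ is an expression $X=\bigcup Y_v$, indexed by the nodes of a finite tree, in which the \emph{pieces} $Y_v$ are irreducible and small and the following holds. For each edge $e=uv$, the spans of the pieces on the two sides of $e$ intersect in a subspace $W_e$ contained in $Y_u\cap Y_v$. We call $W_e$ a \emph{separator}. The \emph{excess} of the decomposition is $\sum_v(\deg Y_v-1)$.
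\end{definition}

The condition on separators passes to subtrees. It is also preserved if $Y_v$ is replaced by an irreducible small subset of $\spn{Y_v}$ that contains the adjacent separators.

\begin{lemma}\label{lem:tree}
An algebraic set is small if and only if it has a tree decomposition. Every tree decomposition has the following properties.
\begin{itemize}
\item[(i)] $\spn{Y_u}\cap\spn{Y_v}$ lies in each separator on the path from $u$ to $v$.
\item[(ii)] For each $v$ there is a linear retraction $\rho_v:\Bbbk^n\to\spn{Y_v}$ which maps $\spn{Y_u}$, for every $u\neq v$, into the first separator on the path from $v$ to $u$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $X$ is small. In Theorem~\ref{thm:eghp} the $i$th intersection is linear, so it lies in an earlier piece. Attach $Y_i$ to that piece as a leaf. The new edge satisfies the definition. Let $A,B$ be the spans of the two sides of an old edge, with $Y_i$ attached on the side of $B$. Since $(A+B)\cap\spn{Y_i}\subseteq B$, we have $A\cap(B+\spn{Y_i})=A\cap B$. So the old edges still satisfy the definition.

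Conversely, cut a tree decomposition at an edge $e$ and let $X_1,X_2$ be the two unions. Then $I(X_1)+I(X_2)=I(W_e)$. The exact sequence
\[
0\to I(X)\to I(X_1)\oplus I(X_2)\to I(W_e)\to0
\]
shows by induction that $X$ is small.

Part (i) is immediate. For (ii), let $e$ run over the edges at $v$ and let $C_e$ be a complement of $W_e$ in the span of the pieces beyond $e$. By the definition, the sum $\spn{Y_v}+\sum C_e$ is direct. Take a retraction which kills every $C_e$.
\end{proof}

By (i), the pieces through a point $x$ form a subtree whose separators contain $x$. The next lemma lets us replace the smooth ones by their tangent spaces. We refer to this as \emph{straightening} at $x$.

\begin{lemma}\label{lem:straight}
Suppose that $x$ is a smooth point of $Y_v$. There is an automorphism of the formal neighborhood of $x$ in $\Bbbk^n$ which maps $Y_v$ onto $T_xY_v$. It fixes pointwise the span of every other piece through $x$, and every linear subspace of $X$ through $x$.
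\end{lemma}
\begin{proof}
Write $\spn{Y_v}=T_xY_v\oplus N$ and let $\pi$ be the first projection. Near $x$, the set $Y_v$ is the graph of a formal map $\phi:T_xY_v\to N$. This map vanishes on each linear subspace of $Y_v$ through $x$. By Lemma~\ref{lem:tree}, the automorphism $y\mapsto y-\phi(\pi\rho_v(y))$ has the required properties.
\end{proof}

The following observation will handle sets that lie in a hyperplane.

\begin{lemma}\label{lem:coeff}
Let $\mathfrak b\subseteq\mathfrak q_1\cap\dots\cap\mathfrak q_k$ be ideals of a ring $C$. The coefficients of $z^r$ in the ideal $(z,\mathfrak q_1)\cdots(z,\mathfrak q_k)(z,\mathfrak b)^s$ of $C[z]$ form the ideal $\mathfrak q_1\cdots\mathfrak q_k\mathfrak b^{s-r}$ if $r\leq s$. If $r\geq s$, they form an ideal that does not depend on $\mathfrak b$.
\end{lemma}
\begin{proof}
The ideal of coefficients is the sum of the products obtained from $\mathfrak q_1\cdots\mathfrak q_k\mathfrak b^s$ by deleting at most $r$ factors. As $\mathfrak b\subseteq\mathfrak q_i$, it suffices to use the products in which the copies of $\mathfrak b$ are deleted first.
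\end{proof}

\subsection{Projecting from a General Point}
Fix a tree decomposition of $X$ and linear subspaces $L_1,\dots,L_k\subseteq X$, where $k\geq0$. Put $Q_i=I(L_i)$ and $Q=Q_1\cdots Q_k$.

Let $Y$ be a nonlinear piece, with span $U$, vertex $V$ and retraction $\rho:\Bbbk^n\to U$. Let $R$ be the union of the other pieces. We call $Y$ \emph{movable} if some hyperplane $H$ contains $V$, $R$ and all the $L_i$, but does not contain $Y$. Fix such an $H$ and a point $p\in Y\setminus H$.

Let $z$ be the linear form with kernel $H$ and $z(p)=1$. Write $S=S'[z]$, where $S'$ is generated by the linear forms vanishing at $p$. For $t\in\Bbbk$, let $\lambda_t$ be the linear map which fixes $H$ pointwise and sends $p$ to $tp$. Set
\[
Y'=\overline{\lambda_0(Y)},\qquad T=T_pY,\qquad X_0=R\cup Y'\cup T.
\]
Thus $Y'$ is the projection of $Y$ from $p$. Classically \cite{EH,Har}, $Y'$ is small, has the same dimension as $Y$, has degree $\deg Y-1$, and contains $T\cap H$. Under projection from a general point, a smooth quadric becomes a linear space and the Veronese surface becomes a smooth cubic scroll. A scroll $S(a_1,\dots,a_r)$ with $a_1\leq\dots\leq a_r$ becomes $S(a_1,\dots,a_r-1)$.

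Call the separators, the $L_i$, and the vertices of the nonlinear pieces other than $Y$ the \emph{marked subspaces}. Let $\cM$ be the finite set of those intersections of marked subspaces that lie in $Y$. We say that $p$ is \emph{general} if the following conditions hold.
\begin{itemize}
\item[(G1)] Unless $Y$ is a Segre cone, $Y'$ is smooth outside $V$.
\item[(G2)] If $M\in\cM$ and $M\not\subseteq V$, then $M\not\subseteq T$.
\item[(G3)] Suppose that $Y$ is a Segre cone, and that the image of $M\in\cM$ in $U/V$ contains a nonzero matrix with the same row space as $p$. Then this image consists of all matrices whose columns lie in some fixed line.
\end{itemize}
Each condition holds on a dense open subset of $Y$. For (G1) this follows from the list above. For (G3), recall that in a linear space of matrices of rank at most one, the nonzero matrices all have the same column space or all have the same row space. For (G2), suppose that $y\in Y$ lies in $T_pY$ for every smooth point $p$. Every quadric containing $Y$ then vanishes on $p+\Bbbk y$. Hence $Y+\Bbbk y=Y$, and so $y\in V$.

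\begin{definition}
Let $p$ be general. Let $\cY\subseteq U\times\Bbbk$ be the closure of $\{(\lambda_t(y),t):y\in Y,\ t\neq0\}$, and let $\cI\subset S[t]$ be the radical ideal of $\cY\cup(R\times\Bbbk)$. We refer to all these data as a \emph{degeneration} in $\Bbbk^n$. It is \emph{flat} if $t$ is a nonzerodivisor modulo $\cJ=Q\cI^s$ for every $s\geq0$.
\end{definition}

Note that $\cI\subseteq Q_iS[t]$, since $\lambda_t$ fixes $L_i$.

\begin{lemma}\label{lem:special}
The set $X_0$ contains every $L_i$ and has a tree decomposition of smaller excess than that of $X$. We have $\cI|_{t=0}=I(X_0)$. For each linear form $\ell\in I(T)$ there is a quadric $q\in S'$ with $z\ell+q\in I(X)$, and then $z\ell+tq\in\cI$.
\end{lemma}
\begin{proof}
We have $Y\cap H\subseteq Y'$. So $X_0$ contains the $L_i$, and we may replace the piece $Y$ by $Y'$. Now all pieces lie in $H$, and we attach $T$ to $Y'$ as a leaf with separator $T\cap H$. The excess drops by one.

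The set $X$ is smooth at $p$, and $I(X)$ is generated near $p$ by quadrics. Such a quadric has the form $z\ell+q$, and its differential at $p$ is $\ell$. This proves the last assertion.

The ideal $\cI|_{t=0}$ is generated by the leading terms $z^rf_r$ of the forms $f=\sum_{i\leq r}z^if_i$ in $I(X)$, where $f_i\in S'$. Such a term vanishes on $R\cup Y'$. It also vanishes on $T$, because $f_r$ is the lowest order part of $f$ at $p$. Conversely, $I(X_0)$ is generated by $I(R\cup Y')\cap S'$ and $zI(T)$. The first lies in $I(X)$, and the second is generated by leading terms of quadrics in $I(X)$.
\end{proof}

\begin{lemma}\label{lem:equations}
Let $x\in Y'\setminus V$. Near $(x,0)$, the subvariety $\cY$ of $U\times\Bbbk$ has the following equations.
\begin{itemize}
\item[(i)] Suppose that $Y'$ is smooth at $x$. Let $c_1,\dots,c_r\in S'$ be minimal local equations of $Y'$ in $U\cap H$. Let $\ell\in I(T)$ be a linear form generating the ideal of $T\cap H$ in $\cO_{Y',x}$, and choose $q$ as in Lemma~\ref{lem:special}. Then the equations are $c_1,\dots,c_r,z\ell+tq$. If $x\in Y\cap T$, the differentials of $c_1,\dots,c_r,q,z$ on $U$ are independent at $x$.
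\item[(ii)] Suppose that $Y'$ is singular at $x$. Then $Y$ is a Segre cone. For a suitable choice of its matrix of coordinates, with rows $(\alpha_j)$ and $(\beta_j)$, the equations are the $2$-minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}(z+t\mu)/\beta_1&\alpha_2&\cdots&\alpha_m\\ t&\beta_2&\cdots&\beta_m\end{pmatrix},\qquad \mu=\alpha_1-z.
\end{equation}
The entries of \eqref{eq:matrix} are part of a system of local coordinates at $(x,0)$. The only nonzero matrix coordinate of $p$ is $\alpha_1$, and that of $x$ is $\beta_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $T\cap H$ is a divisor in $Y'$, so $\ell$ exists. It is a unit if $x\notin T$. By Lemma~\ref{lem:special}, applied to $Y$ alone, the given functions lie in the ideal of $\cY$ and generate it modulo $t$. As $t$ is a nonzerodivisor on $\cY$, Nakayama's lemma shows that they generate it.

The same equations are then valid near $(x,t_0)$ for general $t_0$. If $x\in Y$, the fiber $\lambda_{t_0}(Y)$ is smooth at $x$, of codimension $r+1$. If also $x\in T$, then $z(x)=\ell(x)=0$, so $dc_1,\dots,dc_r,dq$ are independent. They vanish on $p$, while $dz$ does not.

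(ii) By (G1), $Y$ is a Segre cone. Choose the matrix so that $\alpha_1(p)=1$ and the other coordinates vanish at $p$. After adding a multiple of the second row to the first, $\mu$ is a linear combination of the entries in columns $2,\dots,m$. The set $Y'$ is defined by the minors of these columns. Hence these columns vanish at $x$, so $\alpha_1(x)=0$ and $\beta_1(x)\neq0$. It follows that the entries of \eqref{eq:matrix} have independent differentials.

For $t\neq0$, the equations of $\lambda_t(Y)$ are obtained by replacing the first column with $(z/t+\mu,\beta_1)$. Multiplying this column by $t/\beta_1$ gives \eqref{eq:matrix}. The minors of \eqref{eq:matrix} generate a prime ideal which does not contain $t$, so they define $\cY$.
\end{proof}

\subsection{Flatness Away from the Origin}
We reduce the local question to the following model.

\begin{lemma}\label{lem:model}
Let $a=(a_1,\dots,a_m)$, $b=(b_1,\dots,b_m)$ and $c=(c_1,\dots,c_r)$ be variables over a $\Bbbk$-algebra $C$. Let $P\subset\Bbbk[a,b]$ be the ideal of $2$-minors of the matrix with rows $a$ and $b$. Let $K\subseteq C[a,b,c]$ be a sum of ideals of the form $(c)^h(a)^iP^j\mathfrak b$, where $\mathfrak b$ is an ideal of $C$. Then $b_1$ is a nonzerodivisor modulo $K$.
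\end{lemma}
\begin{proof}
The ideal $K$ is homogeneous in $a$ and in each $c_h$. Fix a monomial in $c$ and a degree $i$ in $a$, and write $N_{(i)}$ for the part of a module $N$ that has degree $i$ in $a$. Since $P^j$ is generated in $a$-degree $j$, the corresponding component of $K$ has the form
\[
\sum_{j=0}^i (P^j)_{(i)}\otimes_\Bbbk\mathfrak b_j,\qquad \mathfrak b_0\subseteq\dots\subseteq\mathfrak b_i\subseteq C.
\]
So this component of the quotient has a finite filtration with factors $(P^j/P^{j+1})_{(i)}\otimes_\Bbbk C/\mathfrak b_j$. The powers of the ideal of maximal minors of a generic matrix are primary \cite[Section~9]{BV}. Hence $b_1$ is a nonzerodivisor on each factor.
\end{proof}

\begin{proposition}\label{prop:local}
Assume that all degenerations in $\Bbbk^{n-1}$ are flat. Then, for every degeneration in $\Bbbk^n$ and every $x\neq0$, the element $t$ is a nonzerodivisor on the localization of $S[t]/\cJ$ at $(x,0)$.
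\end{proposition}
\begin{proof}
We may work in the complete local ring $\cO$ of $\Bbbk^n\times\Bbbk$ at $(x,0)$. If $(x,0)\notin\cY$, then $\cJ\cO$ is extended from $S$ and the claim is clear. So let $x\in Y'\cup T$.

Discard the $L_i$ and the pieces of $R$ that miss $x$. If any remain, we say that $x$ is \emph{attached}. In that case $x\in Y\cap H$ by Lemma~\ref{lem:tree}(i). We then straighten all the nonlinear pieces of $R$ that are smooth at $x$. This fixes $\cY$, the $L_i$ and the remaining separators, and it creates no new marked subspaces. Every nonlinear piece of $R$ now has $x$ in its vertex.

\emph{Case 1:} $x\in V$. All the data are now invariant under translation by $\Bbbk x$. They come from a degeneration in $\Bbbk^n/\Bbbk x$, since (G1)--(G3) are inherited. That degeneration is flat by assumption.

\emph{Case 2:} $x\notin V$ and $x$ is not attached. Here $\cJ\cO=\cI^s\cO$, and $\cI\cO$ is the ideal of $\cY$. If $x\notin Y'$, the special fiber is smooth at $x$. In that case, and in the case of Lemma~\ref{lem:equations}(i), $\cY$ is a complete intersection at $(x,0)$. So each $\cI^i\cO/\cI^{i+1}\cO$ is free over $\cO/\cI\cO$, on which $t$ is a nonzerodivisor. In the case of Lemma~\ref{lem:equations}(ii), Lemma~\ref{lem:model} applies.

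\emph{Case 3:} $x\notin V$ and $x$ is attached. Let $M$ be the intersection of the marked subspaces through $x$. Then $M\in\cM$, $M\subseteq H$ and $M\not\subseteq V$. The sets $R$, $L_i$ and $U$ are invariant under translation by $M$. For $R$ this holds because each linear piece contains a separator and each nonlinear piece has a marked vertex. Moreover,
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho\text{ maps each piece of $R$, and each $L_i$,}\\
\text{into a linear subspace of $Y\cap H$ containing $M$.}
\end{gathered}
\end{equation}
We extend functions from $U\times\Bbbk$ to $\Bbbk^n\times\Bbbk$ by means of $\rho$.

Suppose first that $Y'$ is smooth at $x$ and $x\notin T$. In Lemma~\ref{lem:equations}(i) the form $\ell$ is a unit, and $q$ vanishes on $Y\cap H$. By \eqref{eq:rho}, the automorphism
\[
(y,t)\longmapsto\big(y+t\,(q/\ell)(\rho(y))\,p,\ t\big)
\]
fixes $R\times\Bbbk$ and each $L_i\times\Bbbk$ pointwise. It maps $\cY$ onto $Y'\times\Bbbk$. So the family is constant near $(x,0)$, and we are done.

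In the remaining situations we claim that there are functions $a,b,c$, part of a system of local coordinates on $U\times\Bbbk$, such that:
\begin{itemize}
\item[(a)] the ideal of $\cY$ in $U\times\Bbbk$ is $(c)+P$, with $P$ as in Lemma~\ref{lem:model} and $b_1=t$;
\item[(b)] $a$ and $c$ vanish on $R\times\Bbbk$, on each $L_i\times\Bbbk$ and on $M\times\Bbbk$;
\item[(c)] $db_1,\dots,db_m$ restrict to a basis of the dual of a linear subspace $M_0\subseteq M\times\Bbbk$.
\end{itemize}

If $Y'$ is smooth at $x$ and $x\in T$, take $c$ from Lemma~\ref{lem:equations}(i), and put $a=(z,q)$ and $b=(t,-\ell)$. Then (a) holds, and (b) follows from \eqref{eq:rho}. The form $\ell$ defines $T\cap H$ in $Y'$ near $x$, and $M\subseteq Y'$. So $\ell$ is nonzero on $M$ by (G2), which gives (c). The differentials of $a$ and $c$ are independent by Lemma~\ref{lem:equations}(i), and they vanish on $M_0$. Hence the differentials of $a,b,c$ are independent.

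If $Y'$ is singular at $x$, let $a,b$ be the rows of \eqref{eq:matrix} and let $c$ be empty. By (G3), the image of $M$ in $U/V$ is $\{\alpha_1=\dots=\alpha_m=0\}$. This gives (c). That image is a maximal linear subspace of $Y/V$, so all the subspaces in \eqref{eq:rho} have the same image. Thus $z$, $\mu$ and the $\alpha_j$ vanish on them, which gives (b). This proves the claim.

Let $w$ be a basis of the linear forms vanishing on $U$. The differentials of $a,c,w$ are independent and vanish on $M_0$. So we can extend $w$ to a list $u$ of affine linear functions, constant along $M_0$, such that $\cO=\Bbbk[[a,b,c,u]]$. Put $C=\Bbbk[[u]]$.

Let $Z$ be $R\times\Bbbk$ or some $L_i\times\Bbbk$. Since $Z$ is invariant under $M_0$, condition (c) gives $\widehat\cO_Z=\widehat\cO_{Z/M_0}[[b]]$. The functions $u$ lie in $\widehat\cO_{Z/M_0}$, and by (b) they generate its maximal ideal. Hence the ideal of $Z$ in $\cO$ is generated by $a$, $c$ and an ideal of $C$. Write
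\[
I(R)\cO=(a,c)+\mathfrak r\cO,\qquad Q_i\cO=(a,c)+\mathfrak q_i\cO,\qquad \mathfrak r,\mathfrak q_i\subseteq C,
\]
with $\mathfrak r=C$ if $R$ is empty. The ideal of $\cY$ in $\cO$ is $(w,c)+P$, and $P\subseteq(a)$. Comparing degrees in $a$, we find that the intersection of the ideals of $R\times\Bbbk$ and $\cY$ is
\[
\cI\cO=(c)+P\cO+(a)(w)+(\mathfrak r\cap wC)\cO.
\]
So $\cJ\cO$ is extended from an ideal of $C[a,b,c]$ of the kind in Lemma~\ref{lem:model}. As $\cO$ is flat over $C[a,b,c]$, the element $t=b_1$ is a nonzerodivisor modulo $\cJ\cO$.
\end{proof}

\section{Powers of Ideals of Small Algebraic Sets}\label{sec:powers}

\subsection{Bounding the Regularity}
We write $J^{\sat}=J:\mm^\infty$ and use the convention $\reg(0)=-\infty$. We need two known results.

\begin{lemma}\cite[Proposition~20.20]{Eis}\label{lem:known}
Let $J\subset S$ be a graded ideal and let $\bar J$ be its image modulo a general linear form. Then $\reg(J)\leq d$ if and only if $\reg(\bar J)\leq d$ and $J^{\sat}_e=J_e$ for all $e\geq d$.
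\end{lemma}

\begin{theorem}\cite[Section~3]{CH}\label{thm:ch}
A product of $k$ nonzero ideals generated by linear forms has regularity $k$. It is an intersection of powers of ideals generated by linear forms.
\end{theorem}

Let $X\subseteq\Bbbk^n$ be small, let $L_1,\dots,L_k\subseteq X$ be linear subspaces, and put
\begin{equation}\label{eq:J}
I=I(X),\qquad J=QI^s=Q_1\cdots Q_kI^s,\qquad d=k+2s.
\end{equation}
Define the space of linear forms
\[
A=\{\ell\in S_1:\ \ell\cdot J^{\sat}_{d-1}\subseteq J\}.
\]
In the next two lemmas we assume that $n\geq2$ and $s\geq1$, and we make the following inductive assumption.
\begin{itemize}
\item[$(*)$] The bound $\reg(J)\leq d$ holds for all products of the form \eqref{eq:J} in fewer than $n$ variables, and for all those in $n$ variables with a smaller value of $d$.
\end{itemize}

\begin{lemma}\label{lem:A}
If $A=S_1$, then $\reg(J)\leq d$.
\end{lemma}
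\begin{proof}
Let $h$ be a general linear form with kernel $H$, and use bars for images modulo $h$. We have $\reg(\bar I)\leq2$. By Bertini's theorem, $\bar I$ therefore agrees with the ideal of $X\cap H$ in degrees at least two, and $X\cap H$ is small. It follows that $\bar J$ is contained in the product \eqref{eq:J} formed from $X\cap H$ and the $L_i\cap H$, and agrees with it in degrees at least $d$. So $\reg(\bar J)\leq d$ by $(*)$.

Let $f\in J^{\sat}_e$ with $e\geq d$. Then $\bar f\in\bar J$, so $f=g+hf'$ with $g\in J$. As $h$ is general, $f'\in J^{\sat}_{e-1}$. If $e=d$, then $hf'\in J$ because $h\in A$. If $e>d$, then $f'\in J$ by induction on $e$. Thus $f\in J$, and Lemma~\ref{lem:known} applies.
\end{proof}

\begin{lemma}\label{lem:leaf}
The space $A$ contains the linear forms of each $Q_i$. Suppose moreover that $X=Y\cup R$, where $Y$ is a linear subspace, and that some hyperplane contains $R$ and all the $L_i$. Then $A$ contains the linear forms of $I(Y)$.
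\end{lemma}
\begin{proof}
Let $J_i$ be the product \eqref{eq:J} with the factor $Q_i$ omitted. By $(*)$ and Lemma~\ref{lem:known}, we have $J^{\sat}_{d-1}\subseteq J_i$. This gives the first assertion. In the same way, the ideal $J^-=QI^{s-1}$ agrees with its saturation in degrees at least $d-2$. In particular $J^{\sat}_{d-1}\subseteq J^-$, so $A$ contains the linear forms of $I$.

Let $H=\{z=0\}$ be the given hyperplane. Choose $p\notin H$, and take $p\in Y$ if $Y\not\subseteq H$. Write $S=S'[z]$, where $S'$ is generated by the linear forms vanishing at $p$. The ideals $I$, $Q_i$, $J$ and $J^{\sat}$ are homogeneous in $z$. The linear forms of $I(Y)$ lie in $S'$, except that $z$ must be added when $Y\subseteq H$. In that case $z\in I$, so $z\in A$. It remains to show that $\ell f\in J$ when $\ell\in I(Y)\cap S'$ is linear and $f\in J^{\sat}_{d-1}$ is homogeneous in $z$.

Suppose that $f\in S'$. The ideal $I\cap S'$ is the ideal of $X\cap H$ in $H$. It is resolved by the part of $z$-degree zero of the minimal resolution of $I$, so $X\cap H$ is small. Hence $J\cap S'$ is a product of the form \eqref{eq:J} in $n-1$ variables. Its saturation contains $f$, so $\ell f\in J$ by $(*)$.

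Suppose that $f=zf'$. We claim that $J:z\subseteq J^-$. Indeed, $J\cap(z)$ is spanned by products $g\,g_1\cdots g_k\,h_1\cdots h_s$ of $z$-homogeneous elements $g\in S$, $g_i\in Q_i$, $h_j\in I$, one of which is divisible by $z$. If this is $g$ or some $h_j$, the quotient by $z$ lies in $J^-$. If it is $g_i$, the same is true, because $h_1\in I\subseteq Q_i$. This proves the claim.

It follows that $f'\in (J^-)^{\sat}_{d-2}\subseteq J^-$. Since $z\ell$ vanishes on $X$, we obtain $\ell f=(z\ell)f'\in IJ^-=J$.
\end{proof}

The next lemma turns local flatness into a bound on the regularity.

\begin{lemma}\label{lem:global}
Assume that all degenerations in $\Bbbk^{n-1}$ are flat. Consider a degeneration in $\Bbbk^n$ with $\spn X=\Bbbk^n$, and put $J_0=QI(X_0)^s$. If $\reg(J_0)\leq d$, then $t$ is a nonzerodivisor modulo $\cJ$, and $\reg(J)\leq d$.
\end{lemma}
\begin{proof}
Let $\widetilde\cJ=\cJ:t^\infty$. By Lemma~\ref{lem:special} we have $\cJ|_{t=0}=J_0$, and Proposition~\ref{prop:local} gives $\widetilde\cJ|_{t=0}\subseteq J_0^{\sat}$. Since $X$ spans $\Bbbk^n$, we have $\cI\subseteq\mm^2S[t]$, and hence $\widetilde\cJ\subseteq\mm^dS[t]$. Lemma~\ref{lem:known} now shows that $\widetilde\cJ|_{t=0}=J_0$. Therefore $\widetilde\cJ=\cJ+t\widetilde\cJ$. As $\widetilde\cJ/\cJ$ is killed by a power of $t$, it is zero.

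So $S[t]/\cJ$ is flat at $t=0$. Its special fiber is $S/J_0$, and its other fibers are obtained from $S/J$ by linear changes of coordinates. Upper semicontinuity of graded Betti numbers gives $\reg(J)\leq\reg(J_0)$.
\end{proof}

\subsection{Regularity of Powers of Ideals of Small Algebraic Sets}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X\subseteq\Bbbk^n$ be a small algebraic set and let $L_1,\dots,L_k$ be linear subspaces of $X$. Then for every $s\geq0$,
\[
\reg\big(I(L_1)\cdots I(L_k)\,I(X)^s\big)\leq k+2s.
\]
\end{theorem}
\begin{proof}
We prove by induction on $n$ both the theorem and the statement that all degenerations in $\Bbbk^n$ are flat. Both are trivial for $n=1$, so let $n\geq2$.

We begin with the theorem. We use the notation \eqref{eq:J} and induct first on $d$, then on the excess of a tree decomposition of $X$. In particular, $(*)$ holds. By Theorem~\ref{thm:ch} we may assume that $s\geq1$. We may also assume that $X\neq\Bbbk^n$. If $X$ lies in a hyperplane, then Lemma~\ref{lem:leaf} with $Y=0$ gives $A=S_1$, and Lemma~\ref{lem:A} applies. So let $\spn X=\Bbbk^n$.

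Delete from the tree, one at a time, any leaf that equals its separator. If the tree has only one node, regard it as a leaf with separator $0$.

Suppose that some nonlinear piece is movable, and choose a degeneration. By Lemma~\ref{lem:special} and induction on the excess, $\reg(QI(X_0)^s)\leq d$. Then $\reg(J)\leq d$ by Lemma~\ref{lem:global}. So we may assume that no nonlinear piece is movable. By Lemma~\ref{lem:A} we may also assume that the forms in $A$ have a common zero $o\neq0$. By Lemma~\ref{lem:leaf}, the point $o$ lies in every $L_i$.

We claim that $o$ lies in every leaf $Y$. This is clear if $Y$ contains some $L_i$. Otherwise every $L_i$ lies in the union $R$ of the other pieces. The retraction $\rho$ onto $\spn Y$ maps $R$ into the separator $W$ of $Y$.

If $Y$ were nonlinear with vertex $V$, then $W+V$ would be a linear subspace of $Y$, hence a proper subspace of $\spn Y$. Take a hyperplane of $\spn Y$ containing $W+V$. Its preimage under $\rho$ would make $Y$ movable. So $Y$ is linear. Since $W\neq Y$, the preimage of a hyperplane of $Y$ containing $W$ is a hyperplane containing $R$. Lemma~\ref{lem:leaf} now gives $o\in Y$, as claimed.

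Each edge of the tree lies on a path between two leaves. By Lemma~\ref{lem:tree}(i), all pieces and separators therefore contain $o$. Suppose that a nonlinear piece $Y$ is smooth at $o$. Every linear subspace of $Y$ through $o$ lies in $T_oY$. Hence the retraction onto $\spn Y$ maps the vertex of $Y$, the other pieces and all the $L_i$ into $T_oY$. As $T_oY\neq\spn Y$, this makes $Y$ movable, a contradiction.

So $o$ lies in the vertex of every nonlinear piece. Then $X$ and all the $L_i$ are invariant under translation by $\Bbbk o$. Thus $J$ is extended from a product of the form \eqref{eq:J} in $n-1$ variables, and $\reg(J)\leq d$ by $(*)$. This proves the theorem in $\Bbbk^n$.

Finally, consider any degeneration in $\Bbbk^n$. If $X$ spans $\Bbbk^n$, the degeneration is flat by Lemma~\ref{lem:global} and the theorem just proved. Otherwise it takes place in a hyperplane $\{y=0\}$. Apply Lemma~\ref{lem:coeff} to the variable $y$. Each coefficient ideal of $\cJ$ either comes from the same degeneration in $\Bbbk^{n-1}$ or does not involve $t$. Flatness follows by induction.
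\end{proof}

\begin{cor}\label{cor:powers}
Let $\Bbbk$ be a perfect field and let $I\subset S$ be a nonzero radical ideal generated by quadrics. The following are equivalent.
\begin{itemize}
\item[(i)] $I$ has a linear resolution.
\item[(ii)] $I$ has linear powers.
\item[(iii)] $Q_1\cdots Q_kI^s$ has a linear resolution for all $s\geq1$, all $k\geq0$ and all ideals $Q_1,\dots,Q_k\supseteq I$ generated by linear forms.
\end{itemize}
\end{cor}
\begin{proof}
Clearly (iii) implies (ii) and (ii) implies (i). Extending scalars to the algebraic closure preserves Betti numbers, and it keeps $I$ radical because $\Bbbk$ is perfect. The ideal in (iii) is generated in degree $k+2s$. So (i) implies (iii) by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Without the hypothesis that $I$ is radical, even the large powers need not have linear resolutions. Consider Conca's ideal
\[
I=(x_1^2,\ x_1x_2,\ x_1x_3,\ x_1x_4,\ x_2^2,\ f,\ x_4^2),\qquad f=x_1x_5+x_2x_4.
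\]
It has linear quotients in the given order, so it has a linear resolution. The monomial $g=x_1^2x_3x_5$ satisfies $\mm g\subseteq I^2$. This is clear for the first four variables, and
\[
x_5g=2x_5(x_1x_3)f-x_3f^2+x_3x_2^2x_4^2.
\]
Hence $(x_1x_3)^{s-1}x_1x_5$ lies in $I^s:\mm$ for every $s\geq2$. It does not lie in $I^s$, because $x_1x_3$ is the only generator involving $x_3$ and $x_1x_5\notin I$. By Lemma~\ref{lem:known}, $\reg(I^s)>2s$ for all $s\geq2$.
\end{remark}

We close with an application to integral closures.

\begin{cor}
The product in Theorem~\ref{thm:main} is integrally closed. In particular, a radical ideal generated by quadrics with a linear resolution over a perfect field has a normal Rees algebra.
\end{cor}
\begin{proof}
We induct on $n$, the case $n=1$ being trivial. The ideal $Q$ is integrally closed by Theorem~\ref{thm:ch}, so let $s\geq1$. Let $J^{\mathrm{int}}$ be the integral closure of $J$.

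\emph{Case 1:} $X$ spans $\Bbbk^n$. Then $J^{\mathrm{int}}\subseteq\mm^d$. Let $x\in X$ be nonzero. Discard the pieces and the $L_i$ that miss $x$, and straighten the pieces that are smooth at $x$. The result is invariant under translation by $\Bbbk x$. So the completion of $J$ at $x$ is extended, along a regular homomorphism, from a product of the form \eqref{eq:J} in $n-1$ variables. It is integrally closed by induction and \cite[Section~19.5]{HS}. Thus $J^{\mathrm{int}}\subseteq J^{\sat}\cap\mm^d$, and the right side is $J$ by Theorem~\ref{thm:main}.

\emph{Case 2:} $I$ contains a linear form $z$. Write $S=S'[z]$, $I=(z,I')$, $Q_i=(z,Q_i')$ and $Q'=\prod Q_i'$. If $I'=0$, then $J=z^sQ$ and we are done. Otherwise, as $J^{\mathrm{int}}$ is homogeneous in $z$, it suffices to consider $z^rf\in J^{\mathrm{int}}$ with $f\in S'$.

Let $v$ be a nonnegative real valuation of $S'$. For $\gamma\geq0$, let $v_\gamma$ be its Gauss extension with $v_\gamma(z)=\gamma$. If $\gamma\leq v(I')$, then $v_\gamma(J)=v_\gamma(Q)+s\gamma$, so
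\begin{equation}\label{eq:val}
v(f)+(r-s)\gamma\geq v_\gamma(Q).
\end{equation}
For $\gamma\geq v(I')$ we have $v_\gamma(Q)=v(Q')$.

If $r\leq s$, taking $\gamma=v(I')$ shows that $f$ is integral over $Q'(I')^{s-r}$. It belongs to this ideal by induction. If $r>s$, then \eqref{eq:val} holds for all $\gamma\geq0$. The valuations $v_\gamma$ suffice to test integral dependence of $z$-homogeneous elements on $z$-homogeneous ideals. So $z^{r-s}f$ is integral over $Q$, and hence lies in $Q$. In both cases $z^rf\in J$.

The last assertion follows, since being integrally closed descends along field extensions.
\end{proof}

\end{document}
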